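# Binary quadratic forms with the same values: one prime and three sublattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Fouvry–Koymans classification of integral binary quadratic forms with the same value set. It uses no class field theory, densities of primes, ideals or composition, and it treats definite and indefinite forms together. The only result quoted in the proof is the classical fact that a primitive form represents a prime, up to sign.

## 1. Introduction

Write $f=(a,b,c)$ for the integral form $aX^2+bXY+cY^2$, and put
$$V(f)=f(\mathbb Z^2),\qquad f^\dagger(X,Y)=f(2X,Y).$$
We write $f\sim g$ for equivalence under $\mathrm{GL}_2(\mathbb Z)$, and $f\approx g$ for *proper* equivalence, under $\mathrm{SL}_2(\mathbb Z)$. The narrow class number $h^+(d)$ is the number of proper classes of primitive forms of discriminant $d$, taken positive definite if $d<0$.

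**Theorem.** *Let $f,g$ be primitive forms whose discriminants $d,D$ are not both squares and satisfy $|d|\le |D|$. Then $V(f)=V(g)$ if and only if*

1. *$g\sim f$, or*
2. *$d\equiv5\pmod 8$, $h^+(d)=h^+(4d)$ and $g\sim f^\dagger$.*

This is Theorem 4.1 of Fouvry and Koymans [FK]. Their two main theorems, 1.2 and 1.3, are deduced in full in §6.

### Previous results

Schering [S] gave a criterion that includes the condition that one form contain the other. Delone [D] and Watson [Wa] settled the definite case. Li [Li] treated the indefinite case in terms of the fundamental unit. The most complete treatment I know is [FK]. I know the work of Schering and Li only through [FK], and I could not search the later literature, so the comparison below is with [FK].

### What is new

The contribution is the proof, which has two main simplifications.

- An inclusion of value sets forces a divisibility of normalized discriminants (Lemma 2). This replaces the long local analysis in [FK].
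- The condition $h^+(d)=h^+(4d)$ is forced by the pigeonhole principle: three forms must fit into two proper classes (§5).

| Step | In [FK] | Here |
|---|---|---|
| Equal discriminants | Ring class fields and Chebotarev | One common prime |
| Comparing discriminants | Counts of squares modulo prime powers, parity cases and subcases, tables modulo 32 | One divisibility |
| Comparing class numbers | A ray class group sequence, and a class number formula for $d<0$ | A matrix modulo 2 |
| Necessity of $h^+(d)=h^+(4d)$ | Densities of represented primes | Pigeonhole |

The argument for Lemma 1 is classical (compare [C, §2]). Lemma 3 is the classical comparison of class numbers going back to Gauss [G, art. 256] and Lipschitz. The idea of translating the set of squares in Lemma 2 comes from [FK]. All three lemmas are proved below.

### The quoted result

**Dirichlet–Weber theorem** ([We]; for an elementary proof see [B]). *A primitive form of non-square discriminant that is not negative definite represents infinitely many primes.*

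Weber states this for even $b$. For odd $b$, change variables to make $c$ odd and apply his statement to $f^\dagger$.

We use this theorem once, in Lemma 1, and need only one prime. The proof in [FK] imports its stronger density version from Chebotarev's theorem, so the citation weakens an outside input that was already there.

### Two elementary remarks

Since $a$, $c$ and $a+b+c$ are values of $f$, we have $\gcd V(f)=\gcd(a,b,c)$. Hence a form with the same values as a primitive form is primitive, and the imprimitive case reduces to the primitive one by scaling.

A vector $v$ with coprime coordinates extends to a basis of $\mathbb Z^2$, so $f\sim(f(v),*,*)$. In particular, given a primitive $f$ and a prime $q$, we can arrange that $q\nmid a$ by taking $v$ among $(1,0),(0,1),(1,1)$.

## 2. Equal discriminants

**Lemma 1.** *Let $f,g$ be primitive forms of the same non-square discriminant. If $V(g)\subseteq V(f)$, then $f\sim g$.*

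*Proof.* By the Dirichlet–Weber theorem for $g$ or $-g$, the forms have a common value $p$ with $|p|$ prime. A vector representing $p$ has coprime coordinates, so we may assume $f=(p,b,c)$ and $g=(p,b',c')$. Equality of the discriminants gives $b\equiv b'\pmod 2$ and
$$\frac{b'-b}{2}\cdot\frac{b'+b}{2}=p(c'-c).$$
Hence $b'=\pm b+2pn$ for some integer $n$. The forms $f(X+nY,\pm Y)$ and $g$ have the same first two coefficients and the same discriminant, so they are equal. ∎

## 3. Comparing discriminants

For a primitive form $f$ of any discriminant $d$, put
$$\Delta_f=\begin{cases}d&\text{if $d$ is odd,}\\ d/4&\text{if $d$ is even,}\end{cases}\qquad\quad P(f)=\{mn: m,n\in V(f)\}.$$
The set $P(f)$ has two properties.

**(A)** *Every element of $P(f)$ is a square modulo $\Delta_f$. If $d$ is even, it has the shape $x^2-\Delta_fy^2$ with $x,y\in\mathbb Z$.*

Indeed, for $v,w\in\mathbb Z^2$ the form $f(Xv+Yw)=(f(v),r,f(w))$ has discriminant $ds^2$, where $s=\det(v,w)$. Thus $4f(v)f(w)=r^2-ds^2$. If $d$ is odd, then $2$ is invertible modulo $d$. If $d$ is even, then $r$ is even and we divide by $4$.

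**(B)** *Modulo any prime power $q^k$, every integer $x^2-\Delta_fy^2$ is congruent to an element of $P(f)$.*

Indeed, we may assume $q\nmid a$. Put $e=2$ if $d$ is odd and $e=1$ otherwise. Then $eb/2$ is an integer and
$$a\,f(X,ey)=\left(aX+\tfrac{eb}{2}y\right)^2-\Delta_fy^2.$$
Choose $X$ so that the bracket is congruent to $x$ modulo $q^k$.

**Lemma 2.** *If $f,g$ are primitive and $V(g)\subseteq V(f)$, then $\Delta_f$ divides $\Delta_g$.*

*Proof.* Suppose not, and let $q^k$ be any prime power dividing $\Delta_f$ but not $\Delta_g$. Since $P(g)\subseteq P(f)$, (B) for $g$ and (A) for $f$ show that every $x^2-\Delta_g$ is a square modulo $q^k$. So the set of squares in $\mathbb Z/q^k\mathbb Z$ is stable under translation by $-\Delta_g$, and hence by the subgroup it generates. This subgroup is nonzero, so it contains $q^{k-1}$. Therefore
$$x^2+nq^{k-1}\ \text{ is a square modulo }q^k\quad\text{for all }x,n\in\mathbb Z.$$
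Taking $x=0$ and $n=1$ shows that $k-1$ is even.

- If $q$ is odd, take $x=0$ and cancel the square $q^{k-1}$. Then every $n$ is a square modulo $q$, which is false.
- If $q=2$ and $k\ge3$, take $x^2=2^{k-3}$ and $n=1$, and cancel the square $2^{k-3}$. Then $5$ is a square modulo $8$, which is false.

So $q^k$ can only be $2$, which means that $\Delta_g$ is odd and $\Delta_f\equiv2\pmod4$. By (B), some element of $P(g)$ is congruent to $1-4\Delta_g\equiv5\pmod 8$. By (A), it has the shape $x^2-\Delta_fy^2$. Then $x$ is odd and $\Delta_fy^2\equiv4\pmod8$, which is impossible for $\Delta_f\equiv 2\pmod 4$. ∎

## 4. Three sublattices

Let $f=(a,b,c)$ be primitive of discriminant $d\equiv5\pmod8$. Then $a,b,c$ are all odd, so for $v\in\mathbb Z^2$,
$$f(v)\text{ is even}\iff v\in2\mathbb Z^2.\tag{1}$$
Consider the forms
$$f_1=f(2X,Y)=f^\dagger,\qquad f_2=f(X,2Y),\qquad f_3=f(X-Y,X+Y).$$
Write $f_i=f\circ T_i$, where $T_i$ is the displayed substitution, of determinant $2$. The lattices $L_i=T_i\mathbb Z^2$ are the preimages of the three lines in $\mathbb F_2^2$. They cover $\mathbb Z^2$, so
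$$V(f)=V(f_1)\cup V(f_2)\cup V(f_3).\tag{2}$$
Each $f_i$ has discriminant $4d$. It is primitive, because its values include an odd number and all of $4V(f)$.

**Lemma 3.** *Let $d\equiv5\pmod 8$.*

*(a) Every primitive form of discriminant $4d$ is properly equivalent to $f^\dagger$ for some primitive $f$ of discriminant $d$.*

*(b) If $t^2-du^2=4$ has a solution in odd integers, then $f_1\approx f_2\approx f_3$ for every primitive $f$ of discriminant $d$, and $h^+(4d)=h^+(d)$.*

*(c) Otherwise, $f_1,f_2,f_3$ lie in three distinct proper classes for every such $f$, and $h^+(4d)=3h^+(d)$.*

*Proof.* (a) Write the form as $(A,2B,C)$, with $B^2-AC=d$. Applying $(X,Y)\mapsto(-Y,X)$ if necessary, we make $C$ odd. Applying $(X,Y)\mapsto(X,X+Y)$ if necessary, we also make $B$ odd. Then $4\mid A$, and the form is $(A/4,B,C)^\dagger$.

(b), (c) For primitive forms $f,f'$ of discriminant $d$, we claim that
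$$f_i\approx f'_j\iff f=f'\circ M\ \text{ and }\ ML_i=L_j\ \text{ for some }M\in\mathrm{SL}_2(\mathbb Z).\tag{3}$$
Given $M$, the matrix $U=T_j^{-1}MT_i$ lies in $\mathrm{SL}_2(\mathbb Z)$ and satisfies $f_i=f'_j\circ U$. Conversely, given such a $U$, the rational matrix $M=T_jUT_i^{-1}$ has determinant $1$ and satisfies $f=f'\circ M$ and $ML_i=L_j$. By (1) it maps $2\mathbb Z^2$ into itself, so it is integral. This proves (3).

Let $f$ run through representatives of the $h^+(d)$ proper classes. By (a), the forms $f_i$ meet all $h^+(4d)$ proper classes. By (3), different representatives $f$ give different classes. Also by (3), $f_i\approx f_j$ exactly when a proper automorph of $f$ carries $L_i$ to $L_j$.

The proper automorphs of $f$ are the matrices
$$M=\begin{pmatrix}(t-bu)/2&-cu\\ au&(t+bu)/2\end{pmatrix},\qquad t,u\in\mathbb Z,\quad t^2-du^2=4.$$
To check this standard formula, let $M=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb Z)$ and $G=\left(\begin{smallmatrix}2a&b\\ b&2c\end{smallmatrix}\right)$. The automorph condition $GM=(M^{\mathsf T})^{-1}G$ says exactly that $(\gamma,\delta-\alpha,-\beta)=u(a,b,c)$ for some $u$, which is an integer by primitivity. With $t=\alpha+\delta$, the condition $\det M=1$ becomes $t^2-du^2=4$. This equation forces $t\equiv u\pmod 2$, so every solution gives an integral matrix.

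Now reduce $M$ modulo $2$. If $t,u$ are even, the reduction is diagonal and invertible, hence the identity, so $M$ fixes each $L_i$. If $t,u$ are odd, its characteristic polynomial is $\lambda^2+\lambda+1$, which has no root in $\mathbb F_2$. Then $M$ fixes none of the three $L_i$, so it permutes them cyclically. This proves (b) and (c). ∎

## 5. Proof of the Theorem

**Sufficiency.** Case 1 is clear. In case 2, Lemma 3 gives $f_1\approx f_2\approx f_3$. By (2), $V(f)=V(f_1)=V(g)$.

**Necessity.** Suppose $V(f)=V(g)$. Lemma 2, applied in both directions, gives $\Delta_f=\pm\Delta_g$. A form takes both signs exactly when its discriminant is positive, so $\Delta_f=\Delta_g$. Since $|d|\le|D|$, either $D=d$, or $d$ is odd and $D=4d$. In particular neither discriminant is a square. If $D=d$, Lemma 1 gives case 1.

Now let $d$ be odd and $D=4d$. By (A), the elements of $P(f)=P(g)$ have the shape $x^2-dy^2$. As $d\equiv1\pmod4$, none of them is $2$ modulo $4$. Choose $(a,b,c)\sim f$ with $a$ odd, and note that $b$ is odd. If $c$ were even, the two elements $a(a\pm b+c)$ of $P(f)$ would be even and differ by $2ab$, so one would be $2$ modulo $4$. Hence $c$ is odd, and $d=b^2-4ac\equiv5\pmod8$.

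The forms $f_1,f_2,f_3$ are primitive, have the same discriminant as $g$, and take their values in $V(f)=V(g)$. By Lemma 1, all three are equivalent to $g$. In particular, $g\sim f^\dagger$.

Each of the three is therefore properly equivalent to $g(X,Y)$ or to $g(X,-Y)$. So two of them are properly equivalent to each other. This excludes Lemma 3(c), and hence $h^+(4d)=h^+(d)$. ∎

## 6. The formulations of Fouvry and Koymans

Call $d$ *special* if $d\equiv5\pmod8$ and $h^+(d)=h^+(4d)$.

**Corollary 1** ([FK, Theorem 1.2]). *Let $F$ be primitive of non-square discriminant. The forms with value set $V(F)$ make up one or two $\mathrm{GL}_2(\mathbb Z)$-classes. There are two exactly when one of these forms, $f$, has special discriminant. The classes are then those of $f$ and $f^\dagger$.*

*Proof.* All these forms are primitive, and by §5 their discriminants are non-squares. Choose $f$ among them with discriminant of least absolute value. By the Theorem, each is equivalent to $f$ or $f^\dagger$, and a second class can occur only if $f$ has special discriminant. Conversely, if any $f$ among them has special discriminant, then $f^\dagger$ has the same values and a different discriminant. ∎

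A form is *extraordinary* if some inequivalent form, called a partner, has the same values. It is *lower* or *upper* according as its discriminant is the smaller or larger of the two in absolute value.

**Corollary 2** ([FK, Theorem 1.3]). *Let $F$ be primitive of non-square discriminant $d$.*

1. *If $d$ is special, then $F$ is lower extraordinary, with partner $F^\dagger$.*
2. *If $d\equiv20\pmod{32}$ and $h^+(d)=h^+(d/4)$, then $F$ is upper extraordinary, with a primitive integral partner $(F\circ\gamma)(X/2,Y)$ for some $\gamma\in\mathrm{SL}_2(\mathbb Z)$.*
3. *In all other cases $F$ is not extraordinary.*
4. *Up to equivalence, the only pairs of primitive partners of negative discriminant are $\pm(X^2+XY+Y^2,\ X^2+3Y^2)$.*

*Proof.* Parts 1 and 3 are immediate from the Theorem. In part 2, $d/4$ is special. Lemma 3(a) gives $F\circ\gamma=f^\dagger$ with $f$ primitive of discriminant $d/4$, and part 1 applies to $f$.

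By Lemma 3, a negative $d\equiv5\pmod8$ is special exactly when $t^2+|d|u^2=4$ has an odd solution, that is, when $d=-3$. A positive form of discriminant $-3$ can be reduced so that $0\le b\le a\le c$. Then $3a^2\le4ac-b^2=3$, so the form is $(1,1,1)$. Finally, $(1,1,1)^\dagger=(X+Y)^2+3X^2$. This proves part 4. ∎

**Remark (square discriminants).** The Theorem also holds when both discriminants are squares, a case excluded in [FK]. The hypothesis was needed only for Lemma 1. A primitive form of nonzero square discriminant is equivalent to $X(aX+bY)$ with $b\neq0$ and $\gcd(a,b)=1$. Taking $X=1$, it represents a prime by Dirichlet's theorem on arithmetic progressions, so the proof of Lemma 1 applies unchanged. A primitive form of discriminant $0$ is equivalent to $\pm X^2$, and for these Lemma 1 is obvious.

## References

Bibliographic details are given from memory.

[B] W. E. Briggs, *An elementary proof of a theorem about the representation of primes by quadratic forms*, Canad. J. Math. 6 (1954), 353–363.

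[C] D. A. Cox, *Primes of the Form $x^2+ny^2$*, Wiley, 1989.

[D] B. N. Delone, *Geometry of positive quadratic forms, II*, Uspekhi Mat. Nauk 4 (1938), 102–164.

[FK] É. Fouvry and P. Koymans, *Binary quadratic forms with the same value set*, arXiv, April 2024.

[G] C. F. Gauss, *Disquisitiones Arithmeticae*, 1801.

[Li] D. Li, *Indefinite binary forms representing the same numbers*, Math. Proc. Cambridge Philos. Soc. 92 (1982), 29–33.

[S] E. Schering, *Théorèmes relatifs aux formes binaires quadratiques qui représentent les mêmes nombres*, J. Math. Pures Appl. (2) 4 (1859), 253–270.

[Wa] G. L. Watson, *Determination of a binary quadratic form by its values at integer points*, Mathematika 26 (1979), 72–75.

[We] H. Weber, *Beweis des Satzes, dass jede eigentlich primitive quadratische Form unendlich viele Primzahlen darzustellen fähig ist*, Math. Ann. 20 (1882), 301–329.
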